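# Short proofs of the congruences for truncated Apéry-type series for ζ(2) and ζ(4)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kh. and T. Hessami Pilehrood proved $p$-analogues of Zeilberger's series for $\zeta(2)$ and Leshchiner's series for $\zeta(4)$. We give short elementary proofs of both at full strength. In each case the hard sum is compared with a textbook binomial sum, so no multiple harmonic sum of depth greater than two has to be quoted. A supplement proves Z.-W. Sun's conjectured congruence modulo $p^2$ for $\sum_{k<p}k^{-4}\binom{2k}{k}^{-1}$.

## 1. Results and previous work

Throughout, $p$ is a prime, and sums and products without limits run over $1\le k\le p-1$. The notation $u\equiv v\pmod{p^r}$ means that $(u-v)/p^r$ is $p$-integral. Put

$$H=\sum\frac1k,\qquad h_k=\sum_{m=1}^k\frac1{m^2},\qquad B=B_{p-5},$$

where $B_n$ is the $n$th Bernoulli number. The two principal results of Kh. and T. Hessami Pilehrood [2] are the following. The first had been conjectured by Z.-W. Sun [6].

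**Theorem A** ([2, Theorem 5]). *For $p>5$,*

$$\sum\frac{21k-8}{k^3\binom{2k}{k}^3}+\frac{p-1}{p^3}\equiv\frac{H}{p^2}(15p-6)+\frac{12}{5}p^2B\pmod{p^3}.$$

**Theorem B** ([2, Theorem 1]). *For $p>3$,*

$$4\sum\frac1{k^4\binom{2k}{k}}-3\sum\frac{h_{k-1}}{k^2\binom{2k}{k}}\equiv\frac{3H}{p^3}-\frac65pB\pmod{p^2}.$$

**Previous proofs.** The only earlier proofs I know at this strength are those in [2].

The proof of Theorem B there rests on a finite Wilf–Zeilberger (WZ) identity and a congruence modulo $p^3$ for a double harmonic sum [2, Lemma 3]. In all it quotes six evaluations of multiple harmonic sums of depth three or four, besides evaluations of double sums modulo $p^2$.

The proof of Theorem A uses that lemma again. It also uses two WZ pairs, an auxiliary double sequence with a lemma and two propositions about it, Tauraso's $p$-analogue of Apéry's series for $\zeta(2)$ [7], and congruences for alternating multiple harmonic sums. Tauraso's later work [8] on related congruences likewise relies on [2, Lemma 3] and on sums of depth three and four.

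**What is new.**

* For Theorem A (§3), we use a different finite identity, obtained by reordering the steps of a lattice path. It leaves only two binomial sums. Modulo $p^3$ these reduce to $\sum(-1)^{k-1}\binom pk/k$ and $\sum\binom pk^2$. None of the machinery just listed is needed.
* For Theorem B (§4), we keep and reprove the finite identity of [2]. One Vandermonde sum and the symmetry $k\mapsto p-k$ then replace all six deep evaluations.

Apart from textbook facts, the only results assumed are the classical congruences (1) below.

The supplement (§5) is not needed for Theorems A and B. It proves the following statement, conjectured in [6, Conjecture 1.1] and [2, Conjecture 1] and proved modulo $p$ in [2]. I know of no earlier proof modulo $p^2$.

**Theorem C.** *For $p>5$,*

$$\sum\frac1{k^4\binom{2k}{k}}\equiv\frac H{p^3}-\frac7{45}pB,\qquad \sum\frac{h_{k-1}}{k^2\binom{2k}{k}}\equiv\frac H{3p^3}+\frac{26}{135}pB\pmod{p^2}.$$

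Theorems 2 and 3 of [2] are recovered in remarks. Its Theorem 4, on Lucas numbers, is not treated.

## 2. Preliminaries

Assume $p\ge7$ unless stated otherwise. Write

$$S_r=\sum\frac1{k^r},\qquad S_{r,s}=\sum_{0<m<k<p}\frac1{m^rk^s},\qquad W=\frac12\binom{2p}{p},$$

$$Q_k(x)=\prod_{m=1}^k\Bigl(1-\frac{x^2}{m^2}\Bigr),\qquad Q_k=Q_k(p).$$

Since $\sum k^j\equiv0\pmod p$ unless $p-1$ divides $j$, we have $S_r\equiv0\pmod p$ for $1\le r\le5$. The congruences of Wolstenholme and Glaisher (see [5, Theorem 5.1 and Corollary 5.1]) give

$$H\equiv0\pmod{p^2},\qquad S_3\equiv-\tfrac65p^2B\pmod{p^3},\qquad S_4\equiv\tfrac45pB\pmod{p^2}.\tag{1}$$

The next lemma is standard (see [7, 10]). We include its proof.

**Lemma 1.**

(a) $S_2\equiv-2H/p+\frac25p^3B\pmod{p^4}$.

(b) *With $w=2pH-\frac45p^5B$, we have $W^j\equiv1+jw\pmod{p^6}$ for every integer $j$.*

(c) *Modulo $p$, we have $S_{1,3}\equiv S_{2,2}\equiv0$, $S_{2,3}\equiv-2B$ and $S_{4,1}\equiv-B$.*

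*Proof.* (a) Expand

$$H=\sum\frac1{p-k}\equiv-H-pS_2-p^2S_3-p^3S_4\pmod{p^5}$$

and use (1).

(b) We have $W=\prod(1+p/k)$ and $\prod(1-p/k)=1$. Taking $p$-adic logarithms,

$$\log W=\sum\log\frac{1+p/k}{1-p/k}\equiv2pH+\tfrac23p^3S_3+\tfrac25p^5S_5\equiv w\pmod{p^6}.$$

Since $w\equiv0\pmod{p^3}$, exponentiation gives the claim.

(c) Let $r+s\in\{4,5\}$. By Fermat's theorem and the formula for sums of powers,

$$\sum_{m=1}^{k-1}\frac1{m^r}\equiv\frac1{p-r}\sum_{j=1}^{p-r}\binom{p-r}{j}B_{p-r-j}\,k^j\pmod p,$$

and the coefficients are $p$-integral. Divide by $k^s$ and sum over $k$. Only $j=s$ survives, so $S_{r,s}\equiv\frac1r\binom{-r}{s}B_{p-r-s}\pmod p$. Finally, $B_{p-4}=0$. ∎

## 3. Proof of Theorem A

**Lemma 2.** *For every $n\ge1$,*

$$\sum_{k=1}^n\frac{21k-8}{k^3\binom{2k}{k}^3}=\sum_{k=1}^n\frac1{k^2}\left(1+\frac1{\binom{n+k}{k}}+\frac1{\binom{2n}{n}\binom{n+k}{k}^2}\right).$$

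The proof uses path independence, the principle behind Zeilberger's closed forms [9].

*Proof.* For integers $x,y,z\ge0$ consider the symmetric function

$$K(x,y,z)=\frac{x!^2\,y!^2\,z!^2}{(x+y)!\,(y+z)!\,(z+x)!}.$$

For $y\ge1$ it satisfies

$$K(x,y-1,z)=\frac{(x+y)(y+z)}{y^2}\,K(x,y,z).\tag{2}$$

A *step* increases one coordinate by $1$. Its *weight* is the value of $K$ at its endpoint, divided by the square of the new value of that coordinate. By (2), an $x$-step followed by a $y$-step, ending at $(x,y,z)$, have total weight

$$\frac{K(x,y-1,z)}{x^2}+\frac{K(x,y,z)}{y^2}=K(x,y,z)\,\frac{x^2+xy+y^2+(x+y)z}{x^2y^2}.$$

This is symmetric in $x$ and $y$, and the same holds for the other pairs of coordinates. So consecutive steps can be interchanged, and all paths from $(0,0,0)$ to $(n,n,n)$ have the same total weight.

Taking all the $x$-steps, then all the $y$-steps, then all the $z$-steps gives the right side of the lemma. Now take the steps in the order $xyz\,xyz\cdots$. By (2), the three steps leading to $(k,k,k)$ weigh

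$$\frac{K(k,k,k)}{k^2}\Bigl(\frac{16k-8}{k}+4+1\Bigr)=\frac{21k-8}{k^3\binom{2k}{k}^3}.$$

This gives the left side. ∎

**Lemma 3.** *Let $T_j=\sum k^{-2}\binom{p+k}{k}^{-j}$. Then*

$$T_1\equiv\frac Hp,\qquad T_2\equiv\frac{2W-2}{p^2}\pmod{p^3}.$$

*Proof.* Put

$$e_k=\prod_{m=1}^{k-1}\Bigl(1-\frac pm\Bigr)=(-1)^{k-1}\frac kp\binom pk.$$

The textbook identities $\sum_{k=1}^p\frac{(-1)^{k-1}}k\binom pk=\sum_{k=1}^p\frac1k$ and $\sum_{k=0}^p\binom pk^2=\binom{2p}{p}$ say exactly that

$$\sum\frac{e_k}{k^2}=\frac Hp,\qquad\sum\frac{e_k^2}{k^2}=\frac{2W-2}{p^2}.$$

For $j=1,2$ we have

$$\binom{p+k}{k}^{-j}=\frac{e_k^j\,(1-p/k)^j}{Q_k^{\,j}}\equiv e_k^j\Bigl(1-\frac{jp}k+\binom j2\frac{p^2}{k^2}+jp^2h_k\Bigr)\pmod{p^3}.$$

Since $e_k^j\equiv1-jp\sum_{m=1}^{k-1}1/m\pmod{p^2}$, it follows that

$$T_j-\sum\frac{e_k^j}{k^2}\equiv-jpS_3+p^2\Bigl(j^2S_{1,3}+\binom j2S_4+j(S_{2,2}+S_4)\Bigr)\pmod{p^3}.$$

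Every term on the right vanishes modulo $p^3$, by (1) and Lemma 1(c). ∎

*Proof of Theorem A.* Let $Z$ be the sum in the theorem. Take $n=p$ in Lemma 2 and separate the terms $k=p$:

$$Z+\frac{21p-8}{8p^3W^3}=S_2+T_1+\frac{T_2}{2W}+\frac1{p^2}\Bigl(1+\frac1{2W}+\frac1{8W^3}\Bigr).$$

By Lemma 3 and Lemma 1(a),(b), we get, modulo $p^3$,

$$\begin{aligned}
Z&\equiv-\frac Hp+\frac1{p^2}\Bigl(2-\frac1{2W}-\frac5{2W^3}\Bigr)+\frac1{p^3W^3}\\
&\equiv-\frac Hp+\frac{8w-1}{p^2}+\frac{1-3w}{p^3}\\
&\equiv\frac{1-p}{p^3}+\frac{15H}p-\frac{6H}{p^2}+\frac{12}5p^2B.\qquad\blacksquare
\end{aligned}$$

## 4. Proof of Theorem B

For $1\le k<n$ put

$$r_{n,k}=\frac{n+k}{nk^2Q_k(n)}=(-1)^k\frac{(k-1)!^2\,(n-1-k)!}{(n-1+k)!},\qquad R_n=\sum_{k=1}^{n-1}r_{n,k}h_{k-1}.$$

The following identity is from [2]. We prove it by the telescoping argument familiar from Apéry's series [4].

**Lemma 4.** *For every $n\ge1$,*

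$$\sum_{k=1}^{n-1}\frac{4k^{-2}-3h_{k-1}}{k^2\binom{2k}{k}}=2\sum_{k=1}^{n-1}\frac{(-1)^{k-1}}{k^4}+(-1)^{n-1}R_n.$$

*Proof.* For $k<n$ we have $r_{n+1,k}=\frac{n-k}{n+k}r_{n,k}$, so

$$(r_{n,k}+r_{n+1,k})h_{k-1}=\frac{2h_{k-1}}{k^2Q_k(n)}=\frac2{n^2}\left(\frac{h_k-n^{-2}}{Q_k(n)}-\frac{h_{k-1}-n^{-2}}{Q_{k-1}(n)}\right).\tag{3}$$

Sum over $1\le k<n$, using $Q_{n-1}(n)=\frac{(-1)^{n-1}}2\binom{2n}{n}$. Then add the remaining term of $R_{n+1}$, which is $(-1)^nh_{n-1}/\bigl(n^2\binom{2n}{n}\bigr)$. This gives

$$R_n+R_{n+1}=(-1)^n\frac{4n^{-2}-3h_{n-1}}{n^2\binom{2n}{n}}+\frac2{n^4}.$$

The lemma follows by induction from $R_1=0$. ∎

*Proof of Theorem B.* For $p=5$ the two sides are $343807/181440$ and $-119/20$, and their difference is $25\cdot11387/36288$. Now let $p\ge7$.

Since $h_{p-k}\equiv S_2-h_{k-1}\equiv-h_{k-1}\pmod p$, the substitution $k\mapsto p-k$ changes the sign of $h_{k-1}h_k/k$ modulo $p$. Hence

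$$\sum\frac{h_{k-1}h_k}{k}\equiv0\pmod p.\tag{4}$$

Let $A$ be the left side of the theorem, and take $n=p$ in Lemma 4. Here

$$R_p=\sum\Bigl(\frac1{pk}+\frac1{k^2}\Bigr)\frac{h_{k-1}}{Q_k},\qquad\frac1{Q_k}\equiv1+p^2h_k\pmod{p^4}.$$

So (4) gives

$$A\equiv\frac{S_{2,1}}p+S_{2,2}+2\sum\frac{(-1)^{k-1}}{k^4}\pmod{p^2}.\tag{5}$$

We evaluate the three terms.

*First term.* Vandermonde's identity gives

$$\sum_{k=1}^p\frac pk\,Q_{k-1}=\sum_{k=1}^p\binom p{p-k}\binom{-p-1}{k-1}=\binom{-1}{p-1}=1.$$

The term $k=p$ equals $W$, so $\sum Q_{k-1}/k=(1-W)/p$. Into this substitute

$$Q_{k-1}\equiv1-p^2h_{k-1}+\frac{p^4}2\Bigl(h_{k-1}^2-\sum_{m=1}^{k-1}\frac1{m^4}\Bigr)\pmod{p^6}.$$

Using $h_{k-1}^2=h_{k-1}h_k-h_{k-1}/k^2$ and (4), we obtain

$$\frac{1-W}p\equiv H-p^2S_{2,1}-\frac{p^4}2(S_{2,3}+S_{4,1})\pmod{p^5}.$$

By Lemma 1(b),(c), this says $S_{2,1}/p\equiv3H/p^3+\frac7{10}pB\pmod{p^2}$.

*Second term.* By (1), $S_{2,2}=\frac12(S_2^2-S_4)\equiv-\frac25pB\pmod{p^2}$.

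*Third term.* Work modulo $p^2$, where $(p-k)^{-4}\equiv k^{-4}+4pk^{-5}$, and let $V_r=\sum_{0<k<p/2}k^{-r}$. Pairing $k$ with $p-k$ gives $S_4\equiv2V_4+4pV_5$. Pairing $2k$ with $p-2k$ gives

$$16S_4\equiv2V_4+2pV_5,\qquad\sum\frac{(-1)^{k-1}}{k^4}\equiv\frac{pV_5}8.$$

Thus $2pV_5\equiv-15S_4$, and the third term of (5) is congruent to $-\frac{15}8S_4\equiv-\frac32pB$.

Since $\frac7{10}-\frac25-\frac32=-\frac65$, the theorem follows. ∎

**Remark.** The same telescoping recovers the congruence for $\zeta(5)$ in [2, Theorem 3], essentially by the argument given there. We have $(r_{n,k}-r_{n+1,k})/k=(r_{n,k}+r_{n+1,k})/n$. So by (3), the sums $R'_n=\sum_{k=1}^{n-1}r_{n,k}h_{k-1}/k$ satisfy

$$R'_{n+1}-R'_n=(-1)^{n-1}\frac{4n^{-2}-5h_{n-1}}{n^3\binom{2n}{n}}-\frac2{n^5}.$$

Therefore

$$\sum(-1)^{k-1}\frac{4k^{-2}-5h_{k-1}}{k^3\binom{2k}{k}}=2S_5+R'_p\equiv\frac{S_{2,2}}p+S_{2,3}\equiv-\frac{12}5B\pmod p.$$

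For $p=5$ the first and last expressions differ by $125\cdot7793/217728$, so the result holds there too.

## 5. Supplement: proof of Theorem C

As in Tauraso's work [7, 8], we use a terminating identity at $n=p$. Put

$$f_k(c,t)=\frac{3k^2+c^2-t^2}{k^4\binom{2k}{k}}\cdot\frac{Q_{k-1}(c+t)\,Q_{k-1}(c-t)}{Q_k(c)}.$$

This is Leshchiner's summand [3] when $t=0$, and that of Bailey, Borwein and Bradley [1] when $t=c$.

**Lemma 5.** *If $n$ is an odd positive integer and $t=n-c$, then $\sum_{k=1}^nf_k(c,t)=1/(nt)$ as rational functions of $c$.*

*Proof.* Let $D_j=c^2-(t+j)^2$ and $N_k=(2k)!\prod_{m=1}^k(m^2-c^2)$. Put $F_0(t)=t$ and $G_0=2t+1$. For $k\ge1$ put

$$F_k(t)=t(c^2-t^2)f_k(c,t)=\frac{t(3k^2+D_0)}{N_k}\prod_{j=1-k}^{k-1}D_j,\qquad G_k=\frac{2t+1}{N_k}\prod_{j=1-k}^{k}D_j.$$

We claim that $F_k(t)+F_k(t+1)=G_k-G_{k-1}$ for $k\ge1$. After cancelling common factors, this reads

$$t(3k^2+D_0)D_{1-k}+(t+1)(3k^2+D_1)D_k=(2t+1)\bigl(D_{1-k}D_k-2k(2k-1)(k^2-c^2)\bigr).$$

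Both sides are quadratic in $c^2$ with leading coefficient $2t+1$. At $c^2=(t+k)^2$ both equal $2k(2k-1)(2t+1)t(t+2k)$. Both change sign under $t\mapsto-1-t$, so they also agree at $c^2=(t+1-k)^2$. This proves the claim.

For $n\ge0$ let $\sigma_n=\sum_{k=0}^nF_k(n-c)$. When $t=n-c$ we have $D_{-n}=0$, so $F_{n+1}(t)=G_{n+1}=0$. Summing the claim gives $\sigma_n+\sigma_{n+1}=0$. As $\sigma_0=-c$, for odd $n$ we get

$$t+t(c^2-t^2)\sum_{k=1}^nf_k(c,t)=c,$$

which is the assertion. ∎

*Proof of Theorem C.* Let $X$ and $Y$ be the two sums in the theorem, and put $L(c,t)=\sum f_k(c,t)$.

For $k<p$ we have $p^2\nmid\binom{2k}{k}$. Hence $pL$ is a power series in $c^2$ and $t^2$ with $p$-integral coefficients. The linear part of $L$ is $(4X-3Y)c^2-(X+6Y)t^2$. Thus, with $M=5X+3Y$, there is a constant $\gamma$ such that

$$L(c,t)-L(t,c)\equiv(c^2-t^2)\bigl(M+\gamma(c^2+t^2)\bigr)\pmod{p^5}\tag{6}$$

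whenever $c\equiv t\equiv0\pmod p$.

Now let $c+t=p$ and $b=c-t$. Then $f_p(c,t)=\Pi/(pt)$, where $\Pi=Q_{p-1}(b)/Q_{p-1}(c)$. So Lemma 5 gives $L(c,t)=(1-\Pi)/(pt)$ as rational functions of $c$. If $t/p$ is a $p$-adic unit, then

$$\log\Pi\equiv(c^2-b^2)S_2+\tfrac12(c^4-b^4)S_4\pmod{p^6}.$$

The right side is divisible by $p^3$, so it is also congruent to $\Pi-1$. Hence

$$L(c,t)\equiv-\frac{c+b}p\Bigl(S_2+\frac{c^2+b^2}2S_4\Bigr)\pmod{p^4}.\tag{7}$$

Apply (6) with $(c,t)=(2p/3,\,p/3)$ and with $(c,t)=(2p,\,-p)$, evaluating the left side by (7). Modulo $p^2$ we get

$$M+\tfrac59p^2\gamma\equiv-\frac{3S_2}{p^2}-\tfrac56S_4,\qquad M+5p^2\gamma\equiv-\frac{3S_2}{p^2}-\tfrac{35}2S_4.$$

Eliminating $\gamma$, and using (1) and Lemma 1(a), gives

$$5X+3Y\equiv-\frac{3S_2}{p^2}+\frac54S_4\equiv\frac{6H}{p^3}-\frac15pB\pmod{p^2}.$$

Theorem B gives $4X-3Y\equiv3H/p^3-\frac65pB\pmod{p^2}$. Solving for $X$ and $Y$ proves the theorem. ∎

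**Remark.** For $p>5$ this contains [2, Theorem 2], whose first assertion is $X\equiv H/p^3\pmod p$. Its second assertion, $\sum\binom{2k}{k}/k^3\equiv-2H/p^2\pmod p$, follows as in [2] from

$$\frac p{k\binom{2k}{k}}\equiv\frac12\binom{2(p-k)}{p-k}\pmod p.$$

To check this, note that modulo $p$ both sides equal $1$ at $k=p-1$, and both are multiplied by $(4k-2)/(k-1)$ on passing from $k$ to $k-1$. The prime $p=5$, allowed in the arXiv statement of [2, Theorem 2], must be excluded from its first assertion, since then $X-H/p^3=143533/290304$.

## References

1. D. H. Bailey, J. M. Borwein and D. M. Bradley, *Experimental determination of Apéry-like identities for ζ(2n+2)*, Experiment. Math. 15 (2006), 281–289.
2. Kh. Hessami Pilehrood and T. Hessami Pilehrood, *Congruences arising from Apéry-type series for zeta values*, Adv. in Appl. Math. 49 (2012), 218–238. Numbering follows arXiv:1108.1893.
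3. D. Leshchiner, *Some new identities for ζ(k)*, J. Number Theory 13 (1981), 355–362.
4. A. van der Poorten, *A proof that Euler missed… Apéry's proof of the irrationality of ζ(3)*, Math. Intelligencer 1 (1979), 195–203.
5. Z.-H. Sun, *Congruences concerning Bernoulli numbers and Bernoulli polynomials*, Discrete Appl. Math. 105 (2000), 193–223.
6. Z.-W. Sun, *Super congruences and Euler numbers*, Sci. China Math. 54 (2011), 2509–2535; arXiv:1001.4453.
7. R. Tauraso, *More congruences for central binomial coefficients*, J. Number Theory 130 (2010), 2639–2649.
8. R. Tauraso, *A bivariate generating function for zeta values and related supercongruences*, arXiv:1806.00846.
9. D. Zeilberger, *Closed form (pun intended!)*, in Contemp. Math. 143, Amer. Math. Soc., 1993.
10. J. Zhao, *Wolstenholme type theorem for multiple harmonic sums*, Int. J. Number Theory 4 (2008), 73–106.
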